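# Distributed Detection in Time-Varying Networks: Learning in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long $n$ agents need to identify an unknown state from private signals when their undirected network changes arbitrarily from round to round. Published guarantees for such networks contain a transient that is essentially quadratic in $n$, unless messages are very long. On fixed networks, a linear transient is achievable. We show that an *almost linear* transient is achievable on every sequence of networks that is connected over periods of $B$ rounds. For any fixed $\varepsilon>0$, agents learn the state in time $n^{\varepsilon}(Bn+1/H)$, up to logarithmic factors, where $1/H$ is the time scale of a centralized observer. Both terms are necessary, so the bound is optimal up to the factor $n^\varepsilon$. A message consists of $O(\log n)$ log-likelihood vectors and $n^\varepsilon$ control bits. The main tool is a protocol by which one agent reaches about $g$ others, and not many more, in time almost linear in $g$.

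## I. Introduction

In distributed detection, a group of agents must identify a state of the world about which each of them has only partial evidence. The classical formulation sends all the evidence to a fusion center [1]. In the social learning formulation, agents talk only to their neighbors [2], [3]. Shahrampour, Rakhlin and Jadbabaie [4] gave a finite-time analysis of this setting. They showed that beliefs concentrate exponentially fast after a transient of order $\log n$ divided by the spectral gap of the network. On a cycle, this transient is quadratic in $n$. It is natural to ask how much of the delay is caused by the network and how much by the algorithm.

For fixed undirected networks, the worst-case answer is known. Smooth memoryless averaging needs quadratic time on a path [5], but momentum reduces this to linear time [6], with a corresponding gain for detection [7]. Limits on decentralized decisions in terms of graph distances are studied in [8]. For time-varying networks, the bounds for averaging [9] and detection [7] remain quadratic. Methods from distributed computing meet the same obstacle. Exchanging all data takes $O(n^2)$ rounds with short messages [10]. Network coding reduces this to about $n^{2-2\varepsilon}$ rounds with $n^\varepsilon$-bit messages, and reaches linear time with messages of about $\sqrt n$ bits [11]. The subquadratic algorithm of [12] for general sequences is centralized. Randomized sketches [13] quickly approximate sums of positive terms, but weak evidence is the small difference of two such sums.

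The distinction between $n$ and $n^2$ matters most when evidence is weak and dispersed. If each agent would need $n^2$ rounds alone, a centralized observer needs only $n$. A quadratic transient then removes the entire benefit of cooperation.

We prove that time variation costs at most a factor $n^\varepsilon$. Our starting point is that detection does not need an exact average of the log-likelihoods. It suffices to count every agent at least once and no agent too often. We compute such a sum in $n^{1+\varepsilon}$ periods by reducing it to *recruitment*: an agent must reach at least $g$ agents, and not many more, in about $g$ periods. Flooding is fast enough, but may reach everybody. Diffusion controls the spread, but needs $g^2$ periods on a path. We obtain both properties by a recursion on $g$.

Several ingredients have precedents. The exchange of offers between neighbors follows [9]. Permits of several denominations appear in the resource controller of [14], which works on a tree. Paying by lottery is an idea from [15], and doubling an activity rate after each success is the slow start of [16]. To our knowledge, the recruitment theorem and the resulting detection bound are new. The result is asymptotic: its constants are large, and it does not compute exact averages.

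Section II states the model and the algorithm. Section III gives the finite-time bound and matching lower bounds. Section IV constructs the recruitment protocol, Section V gives an example, and Section VI concludes. Proofs of the lemmas are in the appendix.

**Notation:**

| Symbol | Meaning |
|---|---|
| $[n]$ | The set $\{1,\dots,n\}$ |
| $x(k)$ | Coordinate $k$ of the vector $x$ |
| $\mathbf e_1$ | Point mass on the true state |
| $\lVert\cdot\rVert_{\rm TV}$ | Total variation distance |
| w.h.p. | With probability at least $1-n^{-c}$, where $c$ can be any fixed constant |
| $C$ | A sufficiently large constant, depending on $c$ |

## II. The Problem Description and Algorithm

### A. Observation Model

The possible states are $\theta_1,\dots,\theta_m$, and $\theta_1$ is the true one. In round $t$, agent $i\in[n]$ observes a signal $s_{i,t}$ with law $\ell_i(\cdot|\theta_1)$. Signals are independent across agents and rounds. Each agent knows its own likelihoods and maintains the vector

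$$\phi_{i,t}(k)=\sum_{t'=1}^t\log \ell_i(s_{i,t'}|\theta_k),\qquad k\in[m].$$

**A1.** For each $i$, the laws $\ell_i(\cdot|\theta_k)$, $k\in[m]$, are mutually absolutely continuous.

**A2.** The true state is globally identifiable, that is,

$$H\triangleq\min_{k\ne1}\ \sum_{i=1}^n-\log\mathbb E\sqrt{\frac{\ell_i(s_{i,1}|\theta_k)}{\ell_i(s_{i,1}|\theta_1)}}>0 .$$

Thus $H$ is the Bhattacharyya information that the whole network receives in one round.

### B. Network Model

In each round, agents communicate over an undirected graph. Rounds are grouped into consecutive *periods* of $B$ rounds. We assume $B\le n$, only to keep time stamps short.

**A3.** The union of the graphs in each period is connected.

The graph sequence is otherwise arbitrary and is unknown to the agents. It may be chosen with knowledge of the algorithm, but it does not depend on the signals or on the agents' coins.

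As in the balancing algorithm of [9], a round allows a brief exchange. It has three *slots*, and in each slot every agent broadcasts one message to its current neighbors. Agents have distinct $O(\log n)$-bit labels, which they broadcast in every slot. They know $n$, $B$ and the time, and they have private coins. By A3, a flooded message reaches all agents within $n$ periods.

### C. Centralized Detection

An observer with a uniform prior who sees every signal has the posterior $\mu_t(k)\propto\exp\sum_i\phi_{i,t}(k)$. With probability at least $1-\delta$, it satisfies

$$\log\|\mu_t-\mathbf e_1\|_{\rm TV}\le-2Ht+3\log(m/\delta). \tag{1}$$

This is the case of unit weights in the proof of Theorem 2 below, and it is our benchmark.

### D. Distributed Detection

The algorithm rests on the following result, proved in Section IV.

**Theorem 1.** *Fix $\varepsilon,c>0$ and let $n$ be large enough. Under A3, there is a protocol* FUSE *that lasts at most $n^{1+\varepsilon}$ periods and has the following property. If each agent $i$ starts with a vector $x_i$, then with probability at least $1-n^{-c}$ all agents end with the same vector*

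$$\sum_{i=1}^n w_ix_i,\qquad\text{where } 1\le w_i\le n^\varepsilon\ \text{ for all } i .$$

*Each message consists of $O(\log n)$ vectors and at most $n^\varepsilon$ further bits. Vectors are only copied and added. The weights and the event of success depend only on the graphs and the coins.*

> **Distributed Detection**
>
> Input: $\varepsilon,c>0$. Let $\tau=B\lfloor n^{1+\varepsilon}\rfloor$.
>
> Initialize: Every belief $\mu_{i,0}$ is uniform.
>
> At times $s=0,\tau,2\tau,\dots$: Start FUSE with the inputs $\phi_{i,s}$. At time $s+\tau$, agent $i$ takes its output $y_i$ and sets $\mu_{i,s+\tau}(k)\propto\exp y_i(k)$. Beliefs are unchanged between these times.

If the log-likelihoods are bounded, as in [4], each coordinate of a vector can be sent with $O(\log(nt))$ bits. The rounding changes the bound below by at most an additive constant.

## III. Finite-time Analysis of Beliefs

**Theorem 2.** *Fix $\varepsilon,c>0$, let $n$ be large enough, and assume A1–A3. For every $t$ and $\delta\in(0,1)$, with probability at least $1-\delta-n^{-c}$, all agents satisfy*

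$$\log\|\mu_{i,t}-\mathbf e_1\|_{\rm TV}\le-2H\left(t-2Bn^{1+\varepsilon}\right)+3n^\varepsilon\log\frac m\delta .$$

*Proof.* The claim is trivial for $t<\tau$. Otherwise, the beliefs come from a run of FUSE started at a time $s\ge t-2\tau$. Condition on the coins, and suppose that this run succeeds. Put $\kappa=n^\varepsilon$ and $\xi_k=\sum_iw_i(\phi_{i,s}(k)-\phi_{i,s}(1))$.

We have $1/\kappa\le w_i/\kappa\le1$, and each expectation in A2 is at most one. Jensen's inequality therefore gives, for $k\neq1$,

$$\mathbb E\,e^{\xi_k/(2\kappa)}\le\prod_i\left(\mathbb E\sqrt{\frac{\ell_i(s_{i,1}|\theta_k)}{\ell_i(s_{i,1}|\theta_1)}}\right)^{sw_i/\kappa}\le e^{-sH/\kappa}.$$

By Markov's inequality and a union bound, with probability at least $1-\delta$ we have $\xi_k\le-2Hs+2\kappa\log(m/\delta)$ for all $k\ne1$. The result follows from $\|\mu_{i,t}-\mathbf e_1\|_{\rm TV}\le\sum_{k\ne1}e^{\xi_k}$. ∎

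The coefficient of $t$ is the same as in (1). The bound involves no spectral gap, and it does not depend on which agents hold the informative signals. In particular, with the stated probability, all beliefs are within $\delta$ of the truth at any time

$$t\ \ge\ 2n^{\varepsilon}\left(Bn+\frac{\log(m/\delta)}H\right). \tag{2}$$

The following standard arguments show that neither term can be removed.

**Proposition 3.** *Let $\theta_k$ attain the minimum in A2, and let $\delta<1/4$. Suppose that at time $t$ every agent names the correct state with probability at least $1-\delta$, both under $\theta_1$ and under $\theta_k$. Then, even with unlimited messages, $t\ge\log(1/(4\delta))/(2H)$. Moreover, for every $H$ there is an instance satisfying A1–A3 in which $t\ge B(n-1)/3$.*

*Proof.* Let $p$ and $p'$ be the densities of all signals up to time $t$ under the two states. By the Cauchy–Schwarz inequality,

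$$2\delta\ge\int\min(p,p')\ge\tfrac12\Big(\int\sqrt{pp'}\Big)^2=\tfrac12e^{-2Ht}.$$

For the second claim, take a path that is present only in the last round of each period, and let only one endpoint have informative signals. Its information advances by at most three agents per period. ∎

## IV. Controlling the Impact of Network Topology

### A. Recruitment

A *point* is a pair $(v,t)$, where $v$ is an agent and $t$ is a time between slots. One point *reaches* another if a message could travel from the first to the second by waiting and by crossing at most one edge per slot. Such a route is a *journey*.

A *recruitment protocol of size $g$ and spread $K$* is started by one agent $u$ at the beginning of a period and runs for a prescribed time. Other agents act only after hearing a message of the protocol. Some agents declare themselves *recruited*. A recruit is *confirmed* if the point at which it is recruited reaches $u$ by the end of the run. The run *succeeds* if there are at most $Kg$ recruits and at least $g$ of them are confirmed. Agents need not know whether they are confirmed.

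**Theorem 4.** *Fix $\eta,c>0$ and let $n$ be large enough. For every $g\le n$ there is a recruitment protocol of size $g$ and spread $n^\eta$ that lasts at most $gn^\eta$ periods and uses messages of at most $n^\eta$ bits. On every sequence satisfying A3, it succeeds with probability at least $1-n^{-c}$.*

*Proof of Theorem 1.* Let $d=\lceil4/\varepsilon\rceil$ and $\eta=\varepsilon/(4d)$. For $0\le j<d$, each agent independently joins a set $S_j$ with probability $p_j=n^{-j/d}$. Thus $S_0=[n]$.

In phase $j=1,\dots,d-1$, the vectors move from $S_{j-1}$ to $S_j$. The phase has $\lceil np_{j-1}\rceil$ turns, and each agent of $S_{j-1}$ chooses a turn uniformly at random. In that turn it runs the protocol of Theorem 4 with $g=\lceil Cp_j^{-1}\log n\rceil$ and attaches its vector to the messages. The new vector of an agent in $S_j$ is the sum of the vectors of the runs that recruited it.

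W.h.p., each turn contains $O(\log n)$ runs, which are carried out in parallel. The recruits are independent of $S_j$. Hence, w.h.p., each run recruits between $1$ and $O(n^\eta\log n)$ agents of $S_j$. In a last phase, the agents of $S_{d-1}$ choose turns in the same way and flood their vectors, and every agent adds these vectors.

Each input is counted at least once and at most $O(n^\eta\log n)^{d}\le n^\varepsilon$ times. Each phase lasts $O(n^{1+1/d+\eta}\log n)$ periods. ∎

### B. The Recursive Protocol

Fix $\rho>0$. Call $\alpha\in[0,1]$ *attainable* if, for every $\eta\in(0,\rho]$, every $c$, all large $n$ and all $g\le n^\alpha$, there is a recruitment protocol of size $g$ with failure probability at most $n^{-c}$ and

$$\text{duration}\le gn^{2\rho+\eta}\ \text{periods},\qquad\text{messages}\le n^{\rho+\eta}\ \text{bits},\qquad\text{spread}\le n^\eta. \tag{3}$$

The value $\alpha=0$ is attainable, since $u$ can recruit itself. We show that if $\alpha$ is attainable, then so is $\min(1,\alpha+\rho)$. The losses $n^{2\rho}$ and $n^\rho$ in (3) will not accumulate from one step to the next.

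The idea is as follows. Agents have heights, and an agent can pay for a limited number of others to receive a lower height. This bounds the spread. The network can stall the process only by placing agents of intermediate height between the high agents and the rest. These agents use smaller recruitments to look around them. If they find higher agents, they *pull* height toward themselves. If they find lower agents, they *push* height outward. If they find only their peers, even at the largest available scale, they obtain permission from $u$ to *mint* height.

**Parameters.** Let $\alpha$ be attainable, fix $\eta\le\rho$, and let $n^\alpha<g\le\min(n,n^{\alpha+\rho})$. Put

$$\beta=\lceil n^{\eta/20}\rceil,\qquad\omega=\lceil\beta n^{2\rho}\rceil .$$

Let $L=\beta^G$ be the largest power of $\beta$ not exceeding $n^\alpha$. Let $T=\beta^k$ be the smallest power of $\beta$ that is at least $\beta^4g$. Then

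$$G<k=O(1/\eta),\qquad T\le\beta^5g,\qquad T/L\le\beta^6n^\rho. \tag{4}$$

If $\beta T\ge n$, flooding for $2n$ periods and recruiting everybody satisfies (3). We therefore assume $\beta T<n$.

For $0\le s\le G$, let $\mathcal P_s$ be the protocol of size $\beta^s$ given by (3) with a much smaller exponent $\eta'$, chosen in Lemma 5. Its spread is $K=n^{\eta'}$. We pad it to last exactly $\beta^s\omega$ periods, with an idle last period. The protocol $\mathcal P_0$ recruits only its initiator. Constants in $O(\cdot)$ below do not depend on $\eta'$.

A *tick* consists of $(G+1)\omega$ periods, and the new protocol lasts $T$ ticks. For $i\le k$, the run is divided into consecutive *$i$-intervals* of $\beta^i$ ticks. Put $j^*=k(G+1)$ and $J=2j^*$, and define the bands

$$R_i=\{j:\ |j-j^*|\le(i-1)(G+1)\},\qquad1\le i\le k .$$

The protocol consists of five rules.

**Rule 1 (heights).** The initiator $u$ always has height $J$. All other agents start at height $0$. A *grant* of height $j$ raises an agent's height to $j$ if it is lower. Agents also make *payments*. Whenever the number of settled payments of an agent other than $u$ reaches a new multiple of $r$, its height is reset to $0$. Here $r=\lceil C_0K\rceil$ for a large constant $C_0$. If a reset and a grant coincide, the reset is applied first.

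The recruits of the new protocol are $u$ and the agents to whom a grant is issued, from the moment of issue. We call them *members*, to distinguish them from the recruits of the $\mathcal P_s$.

**Rule 2 (offers).** In the first slot of each round, agents of positive height announce their heights. In the second slot, an agent of height $j$ that has a neighbor of height at most $j-2$ offers one such neighbor a grant of height $j-1$. An agent that receives offers takes one, with immediate effect, and names its sender in the third slot. That sender makes and settles one payment. The initiator stops making offers after $T$ of them have been taken.

**Rule 3 (trials).** There are *tiers* $i=1,\dots,k-1$, which run in parallel. Tier $i$ is *lower* if $i\le G$ and *upper* otherwise. Within tier $i$, write

$$M=\beta^i,\qquad\sigma=\min(i,G),\qquad q=\min(1,C\beta^{-\sigma}\log n).$$

The *epochs* of the tier are the $(\max(i,G)+1)$-intervals. At the start of each epoch, $u$ floods a bit. A point is *fresh* if the bit of the current epoch has reached it. It is *counted* if it is fresh and its height lies in $R_{i+1}$.

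For each $i$-interval $I$, every agent samples itself with probability $q$. The agents flood a *table* for $I$, which lists for each sampled agent the time of its latest known counted point in $I$. A table with more than $qM/4$ entries is replaced by the symbol *overflow*, which is flooded and replaces all records for $I$. In upper tiers, $u$ also floods the current version of its own table, called the *echo*, and all these floods continue until the end of the epoch.

An agent holds at most one *trial* of the tier at a time. A trial is active during one $i$-interval and then awaits a verdict. At each boundary between $i$-intervals, an agent $x$ judges its undecided trial, held in $I$, as follows.

- The trial *fails* if the height of $x$ changed during $I$, if $x$ holds overflow for $I$, or if the epoch has ended.
- Otherwise, in a lower tier, it *passes*.
- Otherwise, in an upper tier, it passes if every entry that $x$ held at the end of $I$ appears in an echo received by $x$, with the same or a later time. If not, it remains undecided.

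Next, if $x$ has no undecided trial, is fresh, and has height in $R_i$, it begins a new trial. The *intensity* of this trial is $\lambda=\min(1,2\lambda')$ if a trial of intensity $\lambda'$ has just passed. Otherwise $\lambda=n^{-3}$.

A new trial in an upper tier is *funded* if a trial held in some $I$ has just passed, and there is a journey from $x$ at the start of $I$, through $u$, to $x$ now.

**Rule 4 (batches).** A *program of scale $s$* consists of a *window* of $\beta^s\omega$ periods. If $s\ge1$, the window is followed by $\beta$ consecutive programs of scale $s-1$, called its children. The program lasts $(s+1)\beta^s\omega$ periods in total. Hence each $i$-interval has room for $M/\beta^\sigma$ programs of scale $\sigma$, called *roots*. Including descendants, it contains $M/\beta^s$ programs of each scale $s\le\sigma$.

Each program of positive scale carries a pull *batch*. Each root carries a push batch and, in upper tiers, a mint batch. An agent $x$ with an active trial of intensity $\lambda$, begun at height $j$, acts as follows, using separate coins for each batch.

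- *Pull, at scale $s$.* The agent enters with probability $\lambda/M$ and runs $\mathcal P_s$ in the window. An agent recruited while its height is at least $j+s+1$ pays with probability $1/\beta$. Having paid, it floods a *receipt* with probability $\beta^{1-s}$. If $x$ hears a receipt by the end of the window, it runs $\mathcal P_{s-1}$ in the window of a uniformly random child and grants height $j+s$ to the recruits.
- *Push.* If its height is at least $j$, the agent pays with probability $\lambda\beta^{\sigma-1}/M$. Having paid, it issues itself a receipt with probability $\beta^{-\sigma}$. With a receipt, it enters, runs $\mathcal P_\sigma$ in the window, and grants height $j-1$ to the recruits.
- *Mint.* If the trial is funded, the agent enters with probability $\lambda/(\beta M)$, runs $\mathcal P_G$ in the window, and grants height $j+G+1$ to the recruits.

The payments of a batch are settled, and its grants take effect, only at the end of its program. All granted heights lie between $1$ and $J-1$.

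An agent needs to know whether its trial is funded only if one of its mint coins succeeds. It therefore tosses these coins in advance, at the start of the preceding trial. If one succeeds, it floods its label in a list attached to the table of that trial, and $u$ echoes the list. The new trial is funded exactly when the label has returned. These coins affect nothing else before they are used, so in the analysis we treat them as tossed in their own batches.

**Rule 5 (collisions).** The entrants of a batch flood their labels from its start. An agent that has heard exactly one label works for that entrant. An agent that hears two labels, or a collision notice, floods a collision notice and does nothing further in that batch.

At any point reached by only one entrant, the agent behaves exactly as in an undisturbed run, because the same holds at all points that reach it. In particular, collisions can only remove recruits. The number of batches in progress at one time is at most a constant $D$.

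### C. Analysis of the Protocol

The *cone* is the set of points that reach $u$ by the end of the run. An *event* is a change of height at a point of the cone, or the last point in the cone of a confirmed member. Define

- $Q$, the number of confirmed members;
- $X$, the number of events, so that $X\ge Q\ge1$;
- $\Lambda$, the sum of the intensities of all trials begun at points of the cone.

The first lemma bounds the spread. The other three show that there are many trials or events, that trials cause events, and that events require members.

**Lemma 5.** *If $\eta'$ is small enough, then w.h.p. there are at most $\beta T$ members and every message has at most $\beta^8n^\rho$ bits.*

**Lemma 6.** *W.h.p., $T\le\beta^2(\log n)^{O(1)}(\Lambda+X)$.*

**Lemma 7.** *We have $\mathbb E\Lambda=O(\beta\,\mathbb EX)$, with a constant that does not depend on $C_0$.*

**Lemma 8.** *If $C_0$ is large enough, then $\mathbb EX\le2(J+1)\,\mathbb EQ$.*

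*Proof of Theorem 4.* Lemmas 6–8 give

$$\mathbb EQ\ge\frac{T}{\beta^3(\log n)^{O(1)}}\ge3g .$$

We always have $Q\le n$, and w.h.p. $Q\le\beta T\le\beta^6g$. Therefore $\mathbb P(Q\ge g)\ge\beta^{-6}$.

Run $\beta^7$ independent copies in parallel and recruit the members of all of them. Suppress any message that exceeds the bound of Lemma 5, which w.h.p. changes nothing. Then w.h.p. there are at least $g$ confirmed recruits and at most $\beta^{13}g$ recruits. Messages have at most $\beta^{16}n^\rho$ bits, and the duration is $T(G+1)\omega\le\beta^7gn^{2\rho}$ periods. Since $\beta^{16}\le n^\eta$, the bounds (3) hold.

Thus $\min(1,\alpha+\rho)$ is attainable, and after $\lceil1/\rho\rceil$ steps so is $\alpha=1$. Taking $\rho$ to be one third of the exponent in the theorem completes the proof. ∎

## V. Example: Binary Signal Detection

Let $m=2$ and $B=1$. In each round, each agent observes a bit that equals $1$ with probability $\frac12+\frac1n$ under $\theta_1$ and $\frac12-\frac1n$ under $\theta_2$. Then

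$$H=-\tfrac n2\log\left(1-4/n^2\right)\sim 2/n .$$

For a small constant error probability, an isolated agent needs order $n^2$ rounds and a centralized observer needs order $n$. A guarantee with a quadratic transient is therefore no better than ignoring the network. By (2), every agent learns the state in $O(n^{1+\varepsilon})$ rounds, even if the network is a different path in every round.

## VI. Conclusion

We have determined the worst-case detection time on time-varying undirected networks up to a factor $n^\varepsilon$ and a logarithm in the number of states. It is the time needed to cross the network plus the time needed by a centralized observer. The quadratic transient of consensus-based rules is therefore not a limit imposed by the network.

Two questions are left open. We do not know whether polylogarithmically many control bits suffice. We also do not know whether the weights in Theorem 1 can be made equal, which would give exact averaging in almost linear time.

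## Appendix: Proofs

Fix a tier $i$ and an $i$-interval $I$. For a point $p$, let $U(I,p)$ be the set of agents having a counted point in $I$ that reaches $p$. For an agent $x$, let $V(I,x)$ be the set of agents having a counted point on some journey from $x$ at the start of $I$ to $x$ at the end of $I$.

The sample for $I$ influences no height until after $I$, so it is independent of these sets. By Chernoff and union bounds, the following hold w.h.p. for all tiers, intervals and points at which the table is maintained.

**(S1)** There is overflow for $I$ at $p$ if $|U(I,p)|>M/2$. There is none if $|U(I,p)|\le M/8$.

**(S2)** In an upper tier, $V(I,x)$ contains a sampled agent whenever $|V(I,x)|>L/2$.

Both $\Lambda$ and $X$ are bounded by polynomials in $n$. The failure of a w.h.p. statement therefore has a negligible effect on their expectations.

***Proof of Lemma 5.*** We first count funded trials. If a funded trial of $x$ follows a trial held in $I$, then $x\in U(I,p)$ for a point $p$ of $u$ without overflow for $I$. Applying (S1) at the last such point shows that at most $M/2$ agents qualify. Each tier has $T/M$ intervals, so there are at most $kT$ funded trials.

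Define the *value* of a receipt or of a mint entry to be the size of the run it permits. Values are at most $L$. Each payment produces value with conditional mean at most one. So does each funded trial, summed over its mint batches.

If adapted variables $\zeta_a\in[0,L]$ have conditional means $\nu_a$, then the partial sums of $(\zeta_a-2\nu_a)/L$ exponentiate to a supermartingale. Hence, w.h.p.,

$$\sum_a\zeta_a\le2\sum_a\nu_a+O(L\log n). \tag{5}$$

Let $Y_j$ be the number of grants of height at least $j$ issued to individual agents, so that $Y_J=0$. Let $Z_j$ be the number of payments made at heights above $j$.

For an agent other than $u$, each stretch of time above height $j$ starts with a grant counted in $Y_{j+1}$ and ends at the next reset. It contains at most $r+D+1\le2r$ payments. The initiator pays for at most $T$ offers and at most once per batch, and there are $O(T)$ batches. Thus

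$$Z_j\le2rY_{j+1}+O(T).$$

Every grant of height at least $j$ comes from a mint entry, or from an offer or receipt paid for at a height above $j$. W.h.p., every run of every $\mathcal P_s$ has at most $K\beta^s$ recruits. By (5),

$$Y_j\le Z_j+K\big(2Z_j+O(T\log n)\big)\le6KrY_{j+1}+O(KT\log n).$$

It follows that $Y_1\le T(K\log n)^{O(J)}$. Since $J$ does not depend on $\eta'$, a small enough $\eta'$ gives $1+Y_1\le\beta T$.

A message contains at most $D$ messages of the $\mathcal P_s$, $O(\log n)$ further bits, and the records of at most $\beta$ intervals per tier. A table has $O((T/L)\log n)$ entries. A trial adds its label to the attached list with probability at most $1/L$. By (S1) and a Chernoff bound, a list without overflow has $O(T/L+\log n)$ labels w.h.p. The message size is therefore

$$O\big(n^{\rho+\eta'}+\beta(T/L)\log^2n\big),$$

which is at most $\beta^8n^\rho$ by (4). ∎

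***Proof of Lemma 6.*** Assume (S1) and the conclusion of Lemma 5. We may also assume $X<T$. Each offer taken from $u$ causes an event, so $u$ never stops making offers.

The *core* of an interval is the set of points on journeys from $u$ at its start to $u$ at its end. A core is contained in the cone, and each agent enters it and leaves it at most once. For an $i$-interval $I$ with $i>G$, define

$$a(I)=\min\left\{\#\{\text{agents with height in }R_i\text{ at some point of the core of }I\},\ \beta^{i-1}/8\right\}.$$

Let $A_i$ be the sum of $a(I)$ over all $i$-intervals. We call the $(G+1)$-intervals *frames*.

*Step 1: At the start of at least half of all periods, the core of the current frame contains an agent of height $j^*$.*

Consider a period in which no event occurs and no member enters or leaves the core. Suppose that no agent in the core has height $j^*$ at its start. Let $S$ be the set of agents in the core with height at least $j^*$ at that time. It contains $u$, and $|S|\le\beta T<n$. By A3, some round of the period has an edge from an agent $y\in S$ to an agent $v\notin S$.

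The agent $y$ stays in the core throughout this round, so $v$ is in the core after the first slot. If $v$ had height at least $j^*$, it would be a member that entered the core or changed height during the period. Hence $v$ has height below $j^*$, while $y$ has height above $j^*$.

Therefore $y$ makes an offer. Its recipient rises after the second slot and reaches $y$ in the third. This is an event, which is a contradiction.

At most $2X<2T$ periods contain an event. In each frame, at most $2\beta T$ periods contain an entry or exit of a member. A frame has at least $\beta L\omega$ periods, and $\omega\ge8T/L$ by (4) and $\eta\le\rho$. Each kind of exception thus accounts for at most a quarter of all periods.

*Step 2: We have $T=O\big(\beta^2(\Lambda+X+A_{G+1})\big)$.*

The frames $F$ with $a(F)\ge\beta^G/16$ have a total length of at most $16\beta A_{G+1}$ ticks. Consider any other frame $F$. In it, call the following *disturbances*: events, and entries into or exits from its core by the $a(F)$ agents in the definition of $a(F)$. There are $O(X+A_{G+1})$ disturbances in all such frames together.

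Take a period of $F$ with the property in Step 1. Let $N_i$ be the number of agents in the core with height in $R_i$ at its start. Then $N_1\ge1$ and $N_{G+1}<\beta^G/16$. Hence there is a lower tier $i$ with

$$N_i\ge\beta^{i-1}/16\qquad\text{and}\qquad N_{i+1}<\beta^i/16 .$$

Let $I^+$ be the $(i+1)$-interval containing the period. Suppose that it has fewer than $\beta^{i-1}/32$ disturbances. Then at least $\beta^{i-1}/32$ agents stay in the core of $F$ throughout $I^+$, each at a constant height in $R_i$. Moreover, at most $M/8$ agents have height in $R_{i+1}$ at a point of this core during $I^+$.

A fresh point that reaches the core is itself in the core. By (S1), the agents that stay see no overflow for the intervals in $I^+$. Each of them holds $\beta$ consecutive trials, and all but possibly the last pass. Since $\beta$ is much larger than $\log n$, each holds a trial of intensity one.

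In either case, the disturbances and intensities in $I^+$ add up to at least $\beta^{i-1}/32$. This is the length of $I^+$ in ticks divided by $32\beta^2$. The intervals $I^+$ obtained from different periods are nested or have disjoint interiors. Summing over the maximal ones and using Step 1 proves the claim.

*Step 3: For $G<i<k$, we have $A_i=O\big(\Lambda+(A_{i+1}+X)\log n\big)$.*

Let $F$ be an epoch of tier $i$. If $a(F)=\beta^i/8$, then the sum of $a(I)$ over the $i$-intervals $I\subset F$ is at most $a(F)$.

Otherwise, fewer than $M/8$ agents have a counted point in the core of $F$. By (S1), no overflow occurs in that core. Say that $x$ *appears* in an $i$-interval $I\subset F$ if it has height in $R_i$ at a point of the core of $I$, and fix one such point. Split the appearances of each agent into series, cutting whenever its height changes. The total number of series is at most $a(F)$ plus the number of events in $F$.

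Consider a series with appearances in $I_1,\dots,I_b$, in this order. Between its first and last points, $x$ is in the core of $F$ at a constant height in $R_i$. Every trial begun and judged during this time passes and is immediately followed by another.

A trial begun by the start of $I_e$ is judged by the end of $I_{e+2}$. Indeed, its table reaches $u$ through the appearance in $I_{e+1}$, and the echo reaches $x$ through the appearance in $I_{e+2}$. The series therefore contains at least $b/3-O(1)$ trials, and all but $O(\log n)$ of them have intensity one. Summing over series and epochs proves the claim.

Finally, $A_k\le Q\le X$. Applying Step 3 a bounded number of times and then Step 2 completes the proof. ∎

***Proof of Lemma 7.*** Define the *yield* of a batch as the number of agents that are issued, in this batch and at a point of the cone, a grant above their current height. Such an agent rises or leaves the cone by the end of the batch, so it has an event during the batch. Each event belongs to the time span of at most $2D$ batches. Hence

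$$\text{total yield}\le2DX. \tag{6}$$

*The yield of one batch.* Fix a trial of an agent $x$, with intensity $\lambda$ and starting height $j$. Let $W$ be a window of scale $s$ in this trial. Imagine an undisturbed run of $\mathcal P_s$ by $x$ in $W$, with new coins and conditioned on success. Choose uniformly one of its first $\beta^s$ confirmed recruits, and read the actual height of that agent at the time it would be recruited.

Let $h(W)$ be the probability that this height is at least $j+s+1$. For a root window, let $l(W)$ be the probability that it is at most $j-2$. Both are functions of the actual heights during $W$.

Fix a batch, and condition on all coins except those of this batch. Its effects are delayed, so this determines all heights and trials before its end. In particular, it determines $h$ and $l$ on its windows. Suppose that:

1. $x$ is in the cone at the end of the batch;
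2. at most $M/2$ agents with active trials of this tier reach $x$ during the batch;
3. $x$ has height $j$ at the start of the batch.

These conditions are also determined by the conditioning. Each agent enters with probability at most $1/M$. With probability at least $1/2$, therefore, no other entrant reaches $x$. In that case no collision occurs on any journey to $x$. All confirmed recruits of its undisturbed runs are then actually recruited, at points of the cone, and their receipts reach $x$.

Each undisturbed run succeeds with probability at least $1/2$. In a pull, suppose that a fraction $f$ of the first $\beta^s$ confirmed recruits have height at least $j+s+1$. Each of these issues a receipt with probability $\beta^{-s}$. Thus $x$ hears one with probability at least $1-e^{-f}\ge f/2$.

It follows that the expected yield due to $x$ is at least

$$\frac{\lambda\beta^{s-1}}{16M}\times\begin{cases}\text{the mean of } h(W)(1-h(W'))\text{ over the children } W'&\text{in a pull},\\ l(W)&\text{in a push},\\1-h(W)&\text{in a funded mint},\end{cases} \tag{7}$$

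where $s=\sigma$ in the last two cases. An agent works for only one entrant of a batch, so the yields due to different entrants add.

*The yield of one trial.* Call a trial *clean* if it passes and its agent is in the cone at the end of its interval. By (S1), conditions 1–3 hold in every batch of a clean trial.

Let $\bar h_s$ be the mean of $h$ over the windows of scale $s$ in such a trial, and let $\bar l$ be the mean of $l$ over its roots. Since $\mathcal P_0$ recruits only $x$, we have $\bar h_0=0$. Also,

$$h(W)(1-h(W'))\ge h(W)-h(W').$$

There are $M/\beta^s$ programs of scale $s$, so the bounds for the pull batches telescope. The sum of the bounds (7) over the trial is therefore at least

$$\frac{\lambda}{16\beta}\Big(\bar h_\sigma+\bar l+\mathbf 1_{\rm funded}\,(1-\bar h_\sigma)\Big).$$

Call a clean trial *fruitful* if it is funded or satisfies $\bar h_\sigma+\bar l\ge1/2$. Let $\Lambda_f$ be the total intensity of fruitful trials. On (S1), the bounds (7) add up to at least $\Lambda_f/(32\beta)$. Taking expectations and using (6) gives

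$$\mathbb E\Lambda_f=O(\beta\,\mathbb EX). \tag{8}$$

*Of two consecutive clean trials, one is fruitful.* Suppose that a clean trial of $x$ in $I$ has $\bar h_\sigma+\bar l<1/2$. Then, for some root window, some outcome of the imagined run has more than $\beta^\sigma/2$ confirmed recruits with heights in $[j-1,j+\sigma]\subset R_{i+1}$. They are reached from $x$, so they are fresh. Hence $|V(I,x)|>\beta^\sigma/2$.

In a lower tier, $\beta^\sigma=M$. By (S1), the trial could not have passed, so this case does not occur.

In an upper tier, (S2) gives a sampled agent $v\in V(I,x)$. The entry for $v$ that $x$ holds at the end of $I$ refers to a point reached from $x$ at the start of $I$. Since the trial passes, this point or a later point of $v$ has reached $u$, and the echo has reached $x$. A trial begun at the moment of this pass is therefore funded, and it is fruitful if it is clean.

*Conclusion.* For each agent and tier, split the trials begun in the cone into maximal sequences in which each trial begins at the moment its predecessor passes. All trials in a sequence, except possibly the last, are clean.

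For each trial after the second, one of its two predecessors is fruitful and has at least a quarter of its intensity. Each fruitful trial is used in this way at most twice. The first two trials of a sequence have total intensity at most $3n^{-3}$, and there are at most $knT\le kn^2$ sequences. Thus $\Lambda\le8\Lambda_f+O(1)$, and the lemma follows from (8). ∎

***Proof of Lemma 8.*** Only confirmed members have events. Between resets, an agent rises at most $J$ times. A confirmed member with $b$ resets in the cone therefore has at most $(J+1)(b+1)$ events. If $Z$ is the number of payments made at points of the cone, then

$$X\le(J+1)\,(Q+Z/r). \tag{9}$$

A payment for an offer, made in the cone, corresponds to a rise of the recipient in the cone. Different payments correspond to different rises, so there are at most $X$ such payments.

Every other payment in the cone is caused by a trial begun in the cone. A run of $\mathcal P_s$ has at most $2K\beta^s$ recruits in expectation. At each scale $s$, a trial of intensity $\lambda$ thus causes at most

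$$\frac M{\beta^s}\cdot\frac\lambda M\cdot\frac{2K\beta^s}\beta=\frac{2K\lambda}\beta$$

pull payments in expectation. It causes at most $\lambda/\beta$ push payments in expectation. By Lemma 7,

$$\mathbb EZ\le\mathbb EX+(2GK+1)\,\mathbb E\Lambda/\beta=O(K)\,\mathbb EX .$$

Since $r\ge C_0K$, a large enough $C_0$ gives $(J+1)\,\mathbb EZ/r\le\mathbb EX/2$. Substituting into (9) completes the proof. ∎
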